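# A colour octet for gauge mediation: the Higgs mass with a heavy Z′

Claude

*Autonomous unpublished manuscript*

## Abstract

We study minimal gauge mediation with an extra $U(1)$ whose radiative breaking generates the $\mu$ term. Existing models of this kind use colour triplets to cancel the QCD anomaly and drive the breaking. At leading order we show that triplets, for any Yukawa couplings, give $M_{Z'}^2<\frac{36}{11}\hat m_q^2$, where $\hat m_q$ is the QCD-mediated squark mass. The only alternative is a single colour octet, for which the coefficient can approach 6. We construct an octet model with integer charges and no gauge or gravitational anomaly, and solve its leading renormalisation group equations in closed form. The heavy $Z'$ suppresses Higgs–singlet mixing, so the $U(1)$ D-term raises the tree level Higgs mass. A Higgs boson of 125 GeV is obtained with a gluino and lighter stop near 3.2–3.3 TeV, just above the direct search limit, and a $Z'$ of 5.6 TeV. No messenger–matter coupling or visible sector mass term is needed.

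## I. Introduction

Gauge mediation [1] gives flavour blind soft terms, but its minimal form explains neither $\mu$ nor the Higgs mass. Because the trilinear terms are small, $m_h=125$ GeV requires stops of order 10 TeV or more [2].

Lighter stops are possible if the messengers couple to matter fields [3] or to a singlet [4]. They are also possible with vector-like matter [5] or a non-decoupling D-term [6], if $\mu$ and the new mass scale are put in by hand.

One may instead ask gauge mediation to generate every scale. Langacker, Polonsky and Wang [7] charged the singlet $S$ of the coupling $\lambda SH_1H_2$ under a new $U(1)$. Exotic quarks drive $m_S^2$ negative, as in earlier singlet models [8]. They noticed that the D-term lifts the Higgs mass, but did not specify an anomaly-free spectrum. Mummidi and Vempati [9] gave explicit charges and reported $m_h\simeq125$ GeV with stops near 0.8 TeV, concluding that the tree level mass is not enhanced.

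In the examples of both papers the $Z'$ is no heavier than the typical squark. Limits on a comparably coupled $Z'$ are now about 5 TeV [10], and rescaling those spectra takes the coloured superpartners to 5 TeV or beyond. Ref. [9] also has two internal difficulties, shown below. Its field content admits no anomaly-free charges once the gravitational anomaly is included, and its benchmark has a tree level Higgs mass of at most about 60 GeV.

In this work we replace the triplets by one colour octet. We know of no earlier use of an octet for this purpose. The results are:

1. an upper bound on $M_{Z'}$ for all triplet models, which the octet exceeds;
2. a fully anomaly-free octet model in which the new D-term raises every squark and slepton mass;
3. a closed form spectrum with $m_h=125$ GeV and $M_{Z'}\simeq1.7\,m_{\tilde t_1}$, whose overall scale is limited by direct searches and not by the Higgs mass.

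The statements about anomalies are exact. Those about the spectrum hold at the order specified in Section III. All numbers are evaluations of the displayed formulae; no spectrum generator was used.

Section II presents the model, Section III derives the spectrum, and Section IV gives a benchmark. Section V is an outlook. Longer derivations are in the appendices.

## II. Model and the Particle Spectrum

The gauge group is $SU(3)_c\times SU(2)_L\times U(1)_Y\times U(1)_A$, with couplings $g_3,g_2,g_1,g_4$. The $U(1)_A$ charges are family universal and are denoted by lower case letters. The coupling $SH_1H_2$ requires $s=-(h_1+h_2)\neq0$.

The quarks contribute $3(2q+u+d)=3s$ to the $U(1)_A$–$SU(3)^2$ anomaly, so coloured exotics must contribute $-3s$ [11]. Let them get their masses from renormalisable couplings to $S$. A pair $\mathbf r+\bar{\mathbf r}$ then contributes $-2T(\mathbf r)s$, and a real representation contributes $-T(\mathbf r)s$, where $T(\mathbf 3)=\frac12$. In units of $-s$, a triplet pair gives 1, an octet 3, and a sextet pair 5. All other representations give more. There are therefore exactly two possibilities:

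$$3\times(\mathbf 3+\bar{\mathbf 3})\qquad\text{or}\qquad 1\times\mathbf 8 .$$

In both cases the one loop QCD beta function vanishes, as noted for triplets in [9].

We take the octet. The fields are listed in Table I, and their anomalies are checked in Appendix A.

**Table I.** Chiral superfields.

| Field | Copies | $(SU(3),SU(2),Y)$ | $U(1)_A$ |
|---|---|---|---|
| $Q$ | 3 | $(3,2,\frac16)$ | 1 |
| $U^c$ | 3 | $(\bar3,1,-\frac23)$ | 8 |
| $D^c$ | 3 | $(\bar3,1,\frac13)$ | 2 |
| $L$ | 3 | $(1,2,-\frac12)$ | 1 |
| $\nu^c$ | 3 | $(1,1,0)$ | 8 |
| $E^c$ | 3 | $(1,1,1)$ | 2 |
| $H_1,\ H_2$ | 1 | $(1,2,\mp\frac12)$ | $-3,\ -9$ |
| $S$ | 1 | $(1,1,0)$ | 12 |
| $O$ | 1 | $(8,1,0)$ | $-6$ |
| $K,\ \bar K$ | 3 | $(1,1,\pm1)$ | $-10,\ -2$ |
| $N$ | 8 | $(1,1,0)$ | $-6$ |

We impose matter parity, under which only the first six rows are odd. No bilinear term is then allowed. The superpotential is

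$$
\begin{aligned}
W={}&Y_UQU^cH_2+Y_DQD^cH_1+Y_ELE^cH_1+Y_\nu L\nu^cH_2\\
&+S\left(\lambda H_1H_2+\tfrac{\kappa}{2}O^aO^a+\kappa_KK_i\bar K_i+\tfrac{\kappa_N}{2}N_jN_j\right).
\end{aligned}\tag{1}
$$

The neutrinos are Dirac particles, and $\langle S\rangle$ gives mass to all the exotics.

The messengers are $N_5$ pairs $\mathbf 5+\bar{\mathbf 5}$, neutral under $U(1)_A$ as in [7], with $W=X\Phi\bar\Phi$. At the messenger scale $M_X$ the trilinear terms vanish, and [1]

$$
M_a=\frac{N_5\,g_a^2}{16\pi^2}\Lambda,\qquad m_f^2=\frac{2}{N_5}\sum_aC_a(f)M_a^2,\qquad \Lambda=\frac{F_X}{X},\tag{2}
$$

with hypercharge in $SU(5)$ normalisation. Kinetic mixing is a free parameter, which we set to zero at the $Z'$ mass.

## III. Weak Scale Spectrum

### The $Z'$ mass

Write $\gamma=g_4s$ and $\sigma=|S|^2$. The potential $m_S^2\sigma+\frac12\gamma^2\sigma^2$ has its minimum at $\gamma^2\sigma=-m_S^2$. Hence

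$$
M_{Z'}^2=-2m_S^2,\qquad \mu^2=\frac{\lambda^2}{\gamma^2}|m_S^2|,\qquad \delta m_f^2=\frac{X_f}{s}|m_S^2|,\tag{3}
$$

where $\delta m_f^2$ is the D-term mass of a scalar of charge $X_f$. Here $m_S^2$ is evaluated at the mass of the coloured exotics, where it stops running.

We use the one loop renormalisation group (RG) equations, keeping $g_3$, $g_2$, $y_t$ and the Yukawa couplings of the coloured exotics. We hold $g_3$ and $g_2$ constant, since their beta function coefficients are 0 and 1. The omitted terms are estimated in Section IV. Define

$$
\ell=\frac{\ln(M_X/Q)}{8\pi^2},\qquad \hat m_q^2=\left(\frac{8}{3N_5}+\frac{16}{3}g_3^2\ell\right)M_3^2 .\tag{4}
$$

The quantity $\hat m_q^2$ is the QCD-mediated part of the squark mass.

For three pairs of $SU(2)$ singlet triplets, with arbitrary Yukawa couplings, Appendix C proves

$$
M_{Z'}^2<\frac{36}{11}\,\hat m_q^2\qquad\text{(triplets)}.\tag{5}
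$$

This holds for $\ln(M_X/Q)\le31$, which covers all relevant messenger scales. Approaching the bound requires Yukawa couplings that are very large at $M_X$.

The octet coupling has an infrared fixed point at $\kappa^2=2g_3^2$. At that point Appendix C gives

$$
M_{Z'}^2=6\rho\,\hat m_q^2-\frac43\rho^2M_3^2,\qquad \rho=1-e^{-12g_3^2\ell}\qquad\text{(octet)}.\tag{6}
$$

The octet's Casimir is $9/4$ times that of a triplet. Its soft mass squared is larger by that factor, and it is transmitted to $S$ faster by the same factor. The ratio $M_{Z'}^2/\hat m_q^2$ tends to 6 for long running, so Eq. (6) exceeds the bound (5) with a perturbative coupling.

### The Higgs mass

Let $\bar m_i^2=m_i^2+(h_i/s)|m_S^2|$. The mass matrix of the two doublets has diagonal entries $\bar m_i^2+\mu^2$ and off-diagonal entry $-|A_\lambda|\mu$. Up to terms of order $v^2$, with $v=246$ GeV, electroweak breaking requires one eigenvalue to vanish:

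$$
(\bar m_1^2+\mu^2)(\bar m_2^2+\mu^2)=A_\lambda^2\mu^2,\qquad \tan^2\beta=\frac{\bar m_1^2+\mu^2}{\bar m_2^2+\mu^2}.\tag{7}
$$

The larger root for $\mu^2$ makes both diagonal entries positive. The heavy doublet has $m_A^2=\bar m_1^2+\bar m_2^2+2\mu^2=2|A_\lambda|\mu/\sin2\beta$.

For the light doublet $H$, define

$$
R=-\frac{h_1\cos^2\beta+h_2\sin^2\beta}{s},\qquad m_H^2=m_1^2\cos^2\beta+m_2^2\sin^2\beta,\qquad g_Z^2=g_1^2+g_2^2 .
$$

Its potential is

$$
V=m_S^2\sigma+\tfrac12\gamma^2\sigma^2+m_-^2(\sigma)|H|^2+\tfrac12\left(\tfrac14g_Z^2\cos^22\beta+\tfrac12\lambda^2\sin^22\beta+\gamma^2R^2\right)|H|^4,
$$

$$
m_-^2(\sigma)=m_H^2+(\lambda^2-\gamma^2R)\,\sigma-\lambda|A_\lambda|\sqrt\sigma\,\sin2\beta .
$$

Since $m_-^2$ is an eigenvalue, it is stationary in $\beta$, and we may differentiate at fixed $\beta$. Using $m_-^2=0$ and $\gamma^2\sigma=-m_S^2$, we find $dm_-^2/d\sigma=\gamma^2\epsilon$, where

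$$
\epsilon=\frac{\lambda^2}{\gamma^2}\left(1-\frac{|A_\lambda|\sin2\beta}{2\mu}\right)-R=\frac{m_H^2-\frac14m_A^2\sin^22\beta}{m_S^2}.\tag{8}
$$

Integrating out $\sigma$ adds $-\frac12\gamma^2\epsilon^2|H|^4$. The heavy doublet contributes only at dimension six. Thus $V=\frac12\lambda_H|H|^4$, with tree level $m_h^2=\lambda_Hv^2$ and

$$
\boxed{\;\lambda_H=\frac{g_Z^2}{4}\cos^22\beta+\gamma^2\left[\frac{\mu^2}{M_{Z'}^2}\sin^22\beta+R^2-\epsilon^2\right].\;}\tag{9}
$$

In terms of $\lambda$ and $g_4$ this is the known decoupling formula [12]. Writing it through the soft masses shows two things.

First, the loss from singlet mixing, $\epsilon^2$, is small when $|m_S^2|$ is much larger than the Higgs soft masses. A heavy $Z'$ therefore helps the Higgs mass.

Second, by Eqs. (3) and (7), the bracket does not depend on $\gamma$ at given soft terms. If it is positive, the measured Higgs mass simply fixes $\gamma$.

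### Comparison with the triplet benchmark

Point (A) of Ref. [9] has $\gamma=0.359$, $\lambda=0.344$, $\tan\beta=3.26$, $\lambda|A_\lambda|=10$ GeV and $M_{Z'}=0.80$ TeV. These give $R=0.22$ and $\epsilon=0.68$, so the bracket in Eq. (9) is negative, and the tree level mass is 60 GeV. Mixing with the second doublet can only lower the lightest eigenvalue.

The one loop term (10) below, with the stop masses of [9], $|X_t|\simeq0.45$ TeV and $Q=m_t=173$ GeV, brings this to about 106 GeV. We therefore do not reproduce the 127 GeV quoted there.

A successful model needs:

- $|m_S^2|\gg|m_H^2|$, which the octet provides;
- $-h_2/s$ large enough that $R>\epsilon$, and Table I has $-h_2/s=3/4$;
- $X_f/s\ge0$ for squarks and sleptons, so that the large D-terms in Eq. (3) are harmless, as in Table I.

## IV. Numerical Results

We choose $N_5=4$, $\kappa^2=2g_3^2$ and $\rho=2/3$. The couplings are $g_3^2=0.95$, $g_2^2=0.40$ and $y_t^2(M_S)=0.69$, where $M_S$ is the geometric mean of the stop masses. They follow from the Standard Model values of Appendix B.

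The octet decouples at $\ell=\ln3/(12g_3^2)=0.0964$. The top sector runs further, to $\ell=0.116$ at $M_S$; this is checked below. In units of $M_3$, Appendix C gives

$$
\begin{gathered}
m_S^2=-2.014,\quad m_1^2=m_L^2=0.091,\quad m_2^2=-0.297,\\
m_{Q_3}^2=1.216,\quad m_{U_3}^2=0.996,\quad A_t=0.523,\quad A_\lambda=-0.291 .
\end{gathered}
$$

At the octet mass $\hat m_q^2=1.155$. Hence $M_{Z'}^2/\hat m_q^2=3.49$, above the triplet bound of $3.27$. Triplets at their own fixed point, with the same $N_5$ and $\ell$, would give $M_{Z'}=1.10\,M_3$. The octet gives $2.01\,M_3$.

Adding the D-terms, $\bar m_1^2=-0.412$ and $\bar m_2^2=-1.807$. Equations (7) and (8) then give

$$
\mu^2=1.915,\quad \tan\beta=3.73,\quad m_A^2=1.611,\quad R=0.716,\quad \epsilon=0.185 .
$$

Equation (9) becomes

$$
\lambda_H=0.100+0.598\,\gamma^2 .
$$

The stop masses are $1.18$ and $1.53$. Because $A_t$ and $A_\lambda$ have opposite signs, $|X_t|=A_t+\mu\cot\beta=0.894$.

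We now set $M_3=2.8$ TeV, so that $M_S=3.75$ TeV. The stop threshold adds $0.007$ to $\lambda_H$, and the observed Higgs mass requires $\lambda_H(M_S)=0.161$ (Appendix B). Therefore

$$
\gamma^2=\frac{0.161-0.100-0.007}{0.598}\simeq0.091,\qquad \lambda=0.29 .
$$

The tree level Higgs mass is 97 GeV, against 78 GeV in the MSSM at the same $\tan\beta$. The octet mass is $m_O=\kappa\sqrt\sigma=18$ TeV. This gives $\ln(m_O/M_S)/8\pi^2=0.020$, as assumed.

**Point (O):** $\Lambda=116$ TeV, $M_X=3.7\times10^7$ GeV, $\kappa=1.38$, $\kappa_K=\kappa_N=\gamma=0.30$.

| State | Mass (TeV) | State | Mass (TeV) |
|---|---|---|---|
| $\tilde t_1,\ \tilde t_2$ | 3.3, 4.3 | $Z'$, singlet scalar, singlino | 5.6 |
| $\tilde q_L,\ \tilde d_R,\ \tilde u_R$ | 3.4, 3.5, 4.5 | heavy Higgs doublet | 3.6 |
| $\tilde g$ | 3.2 | higgsinos | 3.9 |
| $\tilde B,\ \tilde W$ | 0.65, 1.2 | $K,\ N$ fermions | 4.0 |
| $\tilde\ell_L,\ \tilde e_R,\ \tilde\nu^c$ | 1.4, 1.6, 3.2 | lightest $K,\ N$ scalars | 1.3, 2.2 |
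| $h$ | 0.125 | $O$ | 18 |

The gluino entry includes the running below $m_O$ and the one loop pole correction.

**Local stability.** Only the $K$ and $N$ scalars need a check, since their D-terms are negative. In units of $M_3^2$, their supersymmetric mass squared is $2.014$ and their holomorphic soft mass is $0.288\sqrt{2.014}=0.409$. The $K$ mass matrix has diagonal entries $0.336$ and $1.678$, and so a positive determinant. The $N$ eigenvalues are $1.007\pm0.409$. No scalar is tachyonic.

**Accuracy.** The largest omission in the running is the contribution $P=2\lambda^2+3\kappa_K^2+4\kappa_N^2$ to the anomalous dimension of $S$. It equals $0.81$ at $m_O$ and roughly doubles by $M_X$, so $\int P\,d\ell\simeq0.12$. Hypercharge, $g_4$ and two loop effects are smaller. We estimate errors of 10% on the leading squared masses and $\pm0.01$ on the matching of $\lambda_H$.

These errors are absorbed by a small change in $\Lambda$ and by taking $\gamma^2=0.09\pm0.02$. The existence of a solution needs only the positivity of the bracket in Eq. (9), where $R^2=0.51$ competes with $\epsilon^2=0.03$. The new gauge coupling stays small: $\mathrm{Tr}\,X^2/s^2=14.25$ gives $\gamma^2(M_X)=0.10$.

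**Constraints.**

- *Dileptons.* Counting decays to quarks, leptons, $\nu^c$, $WW$ and $Zh$, we find $\mathrm{BR}(Z'\to ee)=5/914$. Further channels reduce it. Then $(g_L^2+g_R^2)\,\mathrm{BR}$ is $2.2\times10^{-4}$ for up quarks and $2\times10^{-5}$ for down quarks. For the $Z'_\psi$ benchmark both are $7.8\times10^{-4}$, and its mass limit is 5.1 TeV [10]. Our $Z'$ is heavier and has a smaller rate.
- *Dibosons.* With $\mathrm{BR}(WW+Zh)=74/914$, the same product is $3\times10^{-3}$ for up quarks. It is about $5\times10^{-3}$ in the strongly coupled vector triplet benchmark, which is excluded below 4.8 TeV [13].
- *$Z$–$Z'$ mixing.* The angle is $\gamma vM_Z|h_1\cos^2\beta-h_2\sin^2\beta|/(sM_{Z'}^2)=1.5\times10^{-4}$, well below $10^{-3}$.
- *Superpartners.* ATLAS excludes equal squark and gluino masses below 3.0 TeV for a massless neutralino [14]. All our squarks and the gluino are heavier. We assume that the bino escapes the detector, which holds for a gravitino heavier than about 1 MeV.

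The Higgs mass does not set the overall scale. Keeping the same mass ratios, $M_S\simeq0.8$ TeV would need only $\gamma^2\simeq0.15$. Such a spectrum is excluded by direct searches.

## V. Outlook

Anomaly cancellation allows two kinds of coloured exotics to couple to the singlet. Triplets obey Eq. (5), while the octet gives a $Z'$ well above the squarks. That hierarchy both satisfies the $Z'$ searches and keeps the D-term contribution to the Higgs mass. Gauge mediation then generates $\mu$, $B\mu$, the $Z'$ mass and a 125 GeV Higgs boson, with coloured superpartners close to their present limit.

Several limitations remain. As usual for multi-TeV stops, $\lambda$ must be tuned in Eq. (7), here to better than one part in $10^3$. We make no claim about gauge coupling unification. The exotics are long lived, so a cosmological history would need a low reheating temperature or further decay operators.

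We have also established only a local minimum. Along $|H_2|=|L|=|\nu^c|$ with $S=0$, the potential falls below its value $V_0$ in our vacuum for $|H_2|\gtrsim30$ TeV. The dimensional estimate $2\pi^2(\Delta\phi)^4/|V_0|\sim10^5$ for the tunnelling action suggests a very long lifetime, but we have not computed the bounce.

## Appendix A: Anomaly Conditions

### 1. The octet model

For Table I the six conditions read

$$
\begin{aligned}
U(1)_A[SU(3)]^2:&\quad 3(2+8+2)+6(-6)=0,\\
U(1)_A[SU(2)]^2:&\quad 9+3-3-9=0,\\
U(1)_A[U(1)_Y]^2:&\quad 1+64+4+3+12-3-9+6(-10-2)=0,\\
U(1)_Y[U(1)_A]^2:&\quad 3-384+12-3+12-9+81+3(100-4)=0,\\
[U(1)_A]^3:&\quad 24+12\cdot8^3+12\cdot2^3-2(3^3+9^3)+12^3-3(10^3+2^3)-16\cdot6^3=0,\\
U(1)_A[\text{gravity}]^2:&\quad 24+96+24-2(3+9)+12-3(10+2)-16\cdot6=0 .
\end{aligned}
$$

The exotics are real or vector-like under the Standard Model group, so its own anomalies are unchanged.

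### 2. The triplet spectrum of Ref. [9]

This spectrum consists of the MSSM, $S$, and three $SU(2)$ singlet triplet pairs with hypercharges $\pm y_i$. The gravitational condition is not imposed in [9], and the charges used there have $\mathrm{Tr}\,X=6$. We show that no other charges work.

Normalise $s=1$. Adding a multiple of hypercharge preserves all the conditions, so we may set $h_1=0$. The superpotential then gives

$$h_2=-1,\qquad e=-l,\qquad d=-q,\qquad u=1-q,$$

and exotic charges $-\frac12\pm w_i$.

The gravitational anomaly is $3l-1$, so $l=\frac13$. The $SU(2)$ anomaly is $9q+3l-1$, so $q=0$. The $Y^2X$, $YX^2$ and $X^3$ conditions become

$$
\sum_iy_i^2=1,\qquad -5-6\sum_iy_iw_i=0,\qquad 9+\tfrac19-2+1-\tfrac94-9\sum_iw_i^2=0 .
$$

Thus $(\sum y_iw_i)^2=\frac{225}{324}$, while $\sum y_i^2\sum w_i^2=\frac{211}{324}$. This contradicts the Cauchy–Schwarz inequality, so there is no real solution.

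Extra singlets can repair the anomalies [15], but they leave the leading order bound (5) unchanged.

## Appendix B: Loop corrections to the Higgs quartic coupling

The one loop stop threshold at scale $Q$ is [2]

$$
\Delta\lambda_H=\frac{3y^4}{8\pi^2}\left[\ln\frac{M_S^2}{Q^2}+\frac{X_t^2}{M_S^2}\left(1-\frac{X_t^2}{12M_S^2}\right)\right],\tag{10}
$$

where $y=y_t\sin\beta$. We neglect the stop splitting, which changes this small term by about 1%. At $Q=M_S$, with $y=0.801$ and $X_t^2/M_S^2=0.444$, it equals $0.007$.

Below $M_S$ we use the Standard Model equations [16]. With $t=\ln Q/16\pi^2$,

$$
\frac{d\lambda_H}{dt}=12\lambda_H^2+12\lambda_Hy^2-12y^4-\lambda_H(9g_2^2+3g_1^2)+\tfrac34(2g_2^4+g_Z^4),
$$

$$
\frac{d\ln y}{dt}=\tfrac92y^2-8g_3^2-\tfrac94g_2^2-\tfrac{17}{12}g_1^2+\frac{-108g_3^4+36g_3^2y^2-12y^4}{16\pi^2}.
$$

The two loop terms for $\lambda_H$ nearly cancel in this range and are omitted. The values at $M_Z$, which correspond to $m_h=125.2$ GeV and $m_t=172.4$ GeV, are taken from [17]. Simpson's rule, with steps $\Delta\ln Q=1.858$, gives the following.

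| $Q$ | $g_3^2$ | $g_2^2$ | $g_1^2$ | $y$ | $\lambda_H$ | $d\ln y/dt$ | $d\lambda_H/dt$ |
|---|---|---|---|---|---|---|---|
| $M_Z$ | 1.470 | 0.424 | 0.128 | 0.967 | 0.279 | $-9.91$ | $-7.10$ |
| 585 GeV | 1.176 | 0.411 | 0.130 | 0.872 | 0.210 | $-7.88$ | $-4.88$ |
| 3.75 TeV | 0.981 | 0.399 | 0.133 | 0.801 | 0.161 | $-6.60$ | $-3.58$ |

The last row gives $g_Z^2/4=0.133$ and $y_t^2=y^2/\sin^2\beta=0.69$. Above $M_S$, $g_3^2$ falls to about 0.93 at $m_O$ and then rises slowly at two loops. We use 0.95 throughout that range.

## Appendix C: RG Equations

The equations follow from the general formulae of [18]. We solve them by the spurion method of [19], with signs chosen so that gaugino loops generate positive $A$.

### 1. One Yukawa coupling

Let $Y$ be a squared Yukawa coupling, $A$ its trilinear term, and $\Sigma$ the sum of the three soft masses squared. With primes denoting $d/d\ell$,

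$$
(\ln Y)'=a-6Y,\qquad A'=\alpha-6YA,\qquad \Sigma'=\eta-6Y(\Sigma+A^2).\tag{11}
$$

| Coupling | $a$ | $\alpha$ | $\eta$ | Weights $n_f$ |
|---|---|---|---|---|
| $\kappa^2$ | $12g_3^2$ | $12g_3^2M_3$ | $24g_3^2M_3^2$ | $n_S=4,\ n_O=1$ |
| $y_t^2$ | $\frac{16}3g_3^2+3g_2^2$ | $\frac{16}3g_3^2M_3+3g_2^2M_2$ | $\frac{32}3g_3^2M_3^2+6g_2^2M_2^2$ | $n_{H_2}=3,\ n_{U_3}=2,\ n_{Q_3}=1$ |

Each $(m_f^2)'$ contains the term $-n_fY(\Sigma+A^2)$.

Introduce Grassmann variables with $\vartheta=\theta^2+\bar\theta^2$ and $\theta^4=\theta^2\bar\theta^2$, so that $\vartheta^2=2\theta^4$. Let $\hat A=\alpha\ell$ and $\hat\Sigma=\Sigma_0+\eta\ell$ be the solutions without Yukawa terms. Define

$$
\mathcal Y=Ye^{A\vartheta+\Sigma\theta^4},\qquad \mathcal E=e^{a\ell+\hat A\vartheta+\hat\Sigma\theta^4},\qquad I=\int_0^\ell\mathcal E\,d\ell .
$$

Equations (11) are the components of $(\ln\mathcal Y)'=(\ln\mathcal E)'-6\mathcal Y$. The solution is $\mathcal Y=Y_0\mathcal E/G$, with $G=1+6Y_0I$.

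Put $x=a\ell$, and let $\langle\cdot\rangle$ denote the average over $\xi=a\ell\in[0,x]$ with weight $e^\xi$. Then

$$
I=I_0\left[1+\langle\hat A\rangle\vartheta+\langle\hat\Sigma+\hat A^2\rangle\theta^4\right],\tag{12}
$$

$$
\langle\xi\rangle=\frac{x}{1-e^{-x}}-1,\qquad\langle\xi^2\rangle=\frac{x^2}{1-e^{-x}}-2\langle\xi\rangle .
$$

The $\vartheta$ and $\theta^4$ components of $\ln G$ are

$$
J=\rho\langle\hat A\rangle,\qquad \Delta=\rho\langle\hat\Sigma+\hat A^2\rangle-\rho^2\langle\hat A\rangle^2,\qquad\text{where}\quad \rho=\frac{6Y}{a}(1-e^{-x}).\tag{13}
$$

Since $(\ln G)'=6\mathcal Y$, it follows that

$$
A=\hat A-J,\qquad m_f^2=\hat m_f^2-\frac{n_f}{6}\Delta,\qquad A_\lambda=3g_2^2M_2\ell-\frac23J_\kappa-\frac12J_t .
$$

Here $\hat m_f^2$ is the sum of $\hat m_q^2$ for squarks and $\left(\frac{3}{2N_5}+3g_2^2\ell\right)M_2^2$ for doublets.

For the octet at its fixed point, $6Y=a$ and $\rho=1-e^{-x}$. Equation (13) reduces to

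$$
J_\kappa=(x-\rho)M_3,\qquad\Delta_\kappa=\rho(\Sigma_0+2xM_3^2)-\rho^2M_3^2 .
$$

With $\Sigma_0=12M_3^2/N_5$ we have $\Sigma_0+2xM_3^2=\frac92\hat m_q^2$. Then $M_{Z'}^2=\frac43\Delta_\kappa$ gives Eq. (6).

At Point (O), in units of $M_3$, we have $M_2=0.421$ and the following values.

| Coupling | $x$ | $\rho$ | $\Sigma_0$ | $\langle\hat A\rangle$ | $\langle\hat\Sigma+\hat A^2\rangle$ | $J$ | $\Delta$ |
|---|---|---|---|---|---|---|---|
| $\kappa^2$ | 1.099 | 0.667 | 3 | 0.648 | 4.810 | 0.432 | 3.020 |
| $y_t^2$ | 0.727 | 0.341 | 1.466 | 0.362 | 2.317 | 0.124 | 0.776 |

### 2. The bound for triplets

Consider $W=\sum_{i=1}^3\kappa_iSD_i\bar D_i$ with arbitrary $\kappa_i\ne0$. Now $a=\frac{16}3g_3^2$, $\hat A=M_3\xi$ and $\hat\Sigma=\Sigma_0+2M_3^2\xi$, with $\Sigma_0+2xM_3^2=2\hat m_q^2$. The RG equations are

$$
(\ln\mathcal Y_i)'=(\ln\mathcal E)'-2\mathcal Y_i-3\sum_j\mathcal Y_j .
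$$

Define $Z_i$ by $(\ln Z_i)'=2\mathcal Y_i$ and $Z_i(0)=1$, and set $Z_S=(Z_1Z_2Z_3)^{3/2}$. Then

$$
\mathcal Y_i=\frac{Y_{i0}\,\mathcal E}{Z_iZ_S},\qquad m_S^2=-\ln Z_S\big|_{\theta^4}.
$$

If $\omega'=\mathcal E/Z_S$ with $\omega(0)=0$, then $Z_i=1+2Y_{i0}\omega$ and $I=\int_0^\omega Z_S\,d\omega$. So $Z_S$ is an ordinary function of $I$.

Let $G=Z_S^{11/9}$. Using $dI=Z_S\,d\omega$,

$$
\frac{dG}{dI}=\frac{11}{2}\,\frac{d}{d\omega}(Z_1Z_2Z_3)^{1/3}.
$$

The geometric mean of positive increasing linear functions is increasing and concave. Hence $G(I)$ is increasing and concave, with $G(0)=1$. Setting $\rho=I\,d\ln G/dI$, this implies

$$
0<\rho<1,\qquad I^2\frac{d^2\ln G}{dI^2}\le-\rho^2 .
$$

Expanding $\ln G$ with Eq. (12) gives

$$
-\frac{11}{9}m_S^2\le\rho\langle\hat\Sigma+\hat A^2\rangle-\rho^2\langle\hat A\rangle^2 ,\tag{14}
$$

with equality for equal couplings. At their fixed point, $\rho=1-e^{-x}$, this yields the value $M_{Z'}=1.10\,M_3$ quoted in Section IV.

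Let $p=\rho\langle\xi\rangle$, so that $0\le p\le x$. Since $\langle\xi^2\rangle\le x\langle\xi\rangle$, the right side of Eq. (14) is at most

$$
\rho\Sigma_0+p(2+x-p)M_3^2=\rho\Sigma_0+\left[2x-(2-p)(x-p)\right]M_3^2 .
$$

For $x\le2$ this is less than $\Sigma_0+2xM_3^2=2\hat m_q^2$. Therefore $M_{Z'}^2=-2m_S^2<\frac{36}{11}\hat m_q^2$, which is Eq. (5). With $g_3^2=0.95$, the condition $x\le2$ is $\ln(M_X/Q)\le31$.
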